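# On the uncertainty relation between time of arrival and position for non-Gaussian particles released from rest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beau and Martellini proposed that the time of arrival $T_x$ and the position $X_t$ of a particle dropped in a uniform field $g$ satisfy $\Delta T_x\Delta X_t\ge\hbar/2mg$. Their argument concerns pure Gaussian packets and rests on limiting regimes and numerical evidence. We prove the relation for every time-reversal-invariant state, pure or mixed, prepared above the detector. No semiclassical approximation is made, and quantum backflow is allowed. We also prove it for all Gaussian states at rest, including thermal ones, at every drop height. The same states satisfy $\Delta T_x\Delta H\ge\hbar/2$, and both constants are optimal. The main tool is a Plancherel identity for the wave function at the detector.

## Introduction

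Quantum mechanics has no agreed distribution for the time of arrival (TOA) of a particle at a detector [1]. A widely used candidate is the normalized modulus of the probability current [2]. It can be reconstructed from position measurements on independent runs [3,4], and it is explicit for a falling Gaussian packet.

For such a packet, Beau and Martellini [5] put forward the relation

$$\Delta T_x\,\Delta X_t\ \ge\ \frac{\hbar}{2mg},\tag{1}$$

which was developed further in [6]. They derived it in three asymptotic regimes and checked it numerically in between. The same scale appears in the earlier time-of-flight estimates of Viola and Onofrio [7].

Two later papers come closest to the present one. Beau [8] proved $\Delta T_x\Delta H\ge\hbar/6\sqrt3$, up to a factor equal to the transferred probability, for general states and Hamiltonians. For sufficiently wide Gaussian packets far from the detector, this gives (1) with about 14% of the proposed constant. The universality of (1) was left open there. Beau, Barbier and Bucourt [9] extended the relation to time-dependent quadratic potentials, for pure Gaussian packets at leading semiclassical order. We know of no proof of (1) for all Gaussian parameters, or for a general class of non-Gaussian states.

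Here we prove (1), with its optimal constant, for a particle released from any stationary state of any trap that confines it above the detector. For these states the current has no closed form and can change sign, as in quantum backflow and reentry [10,11]. We compute its second moment exactly, bound its first moment, and show that backflow cannot close the resulting gap. A separate argument settles the Gaussian problem of [5].

## Time and position measurements after release from rest

Let $z$ be the height above the detector, so that $H=p^2/2m+mgz$. The mean initial height is $x>0$, the initial width is $\sigma=\Delta X_0$, and the classical fall time is $t_c=\sqrt{2x/g}$.

Let $F(t)$ be the probability that a single position measurement at time $t$ finds $z\le0$. The downward current at the detector is $j=F'$. Following [2,4], the density of $T_x$ is

$$\pi_x(t)=\frac{|j(t)|}{N},\qquad N=\int_0^\infty|j|\,dt.\tag{2}$$

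For a Gaussian packet this is the distribution used in [5].

We consider two classes of initial states.

* **Class A.** The density matrix is real in the position representation and supported in $z\ge0$. Both $\sigma$ and $\Delta p$ are finite.
* **Class G.** The state is Gaussian, pure or mixed, with zero mean momentum and no position–momentum correlation. Its tail extends below the detector.

Reality of the density matrix expresses time-reversal invariance. Class A therefore contains the eigenstates and thermal states of traps with a wall at or above the detector, and all real superpositions of such eigenstates, provided the two variances are finite.

In the proofs, lengths are measured in units of $x_0=(\hbar^2/2m^2g)^{1/3}$, momenta in units of $\hbar/x_0$, and times in units of $\hbar/mgx_0$. Then $H=p^2+z$ and $t_c^2=x$. We write

$$P=\Delta p^2,\qquad K=\frac1{4\sigma^2}\le P.$$

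The height operator evolves as $z+2pt-t^2$. In both classes this gives $\Delta X_t^2=\sigma^2+4Pt^2\ge\sigma^2$, so (1) follows from $\Delta T_x^2\ge K$.

## Uncertainty relations for a particle released from rest

**Theorem.** *Let the initial state belong to class A or class G. In physical units:*

*(a) $\Delta T_x\,\Delta X_t>\hbar/2mg$ for every $t\ge0$.*

*(b) $\Delta T_x\,\Delta H\ge\hbar/2$ whenever $\Delta H$ is finite.*

*(c) $\Delta T_x\ge\Delta p/mg$ in class G. The same holds in class A if $j\ge0$ or if $\mathbb E(T_x)\ge\Delta p/mg$.*

*The constants in (a) and (b) cannot be increased.*

We treat class A first, then class G, and then the energy relation. The remaining steps, including optimality, are proved in Secs. S1–S4 of the Supplementary Material.

### Exact moments of the current

A state of class A can be written as $\sum_n|\psi_n\rangle\langle\psi_n|$ with real, unnormalized $\psi_n$. We regard $\psi=(\psi_n)$ as one vector-valued function, so that products and moduli include a sum over $n$. We first take $\psi$ smooth with compact support in $(0,\infty)$. Sec. S1 removes this restriction.

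The propagator from $y$ to $z$ is

$$(4\pi it)^{-1/2}\exp\Big[\frac{i(z-y)^2}{4t}-\frac{it(z+y)}2-\frac{it^3}{12}\Big].$$

This suggests the transform

$$(\mathcal F\chi)(t)=\frac1{\sqrt{4\pi}}\int_0^\infty\chi(z)\,e^{iz^2/4t-izt/2}\,dz.$$

Set $f=\mathcal F\psi$, $u=tf$ and $w=\mathcal F(z\psi)/t$. Up to a common phase, $\psi(0,t)=f/\sqrt t$ and $\partial_z\psi(0,t)=-i(u+w)/2\sqrt t$. Since $j=-2\,\mathrm{Im}(\bar\psi\,\partial_z\psi)$ at $z=0$,

$$j=\frac{\mathrm{Re}\,\bar f(u+w)}{t},\qquad u-w=-2i\,\mathcal F\psi'.\tag{3}$$

The second identity is an integration by parts.

**Lemma 1.** *For real $\chi,\eta\in C_c^\infty(0,\infty)$,*

$$\mathrm{Re}\int_0^\infty\overline{\mathcal F\chi}\,\mathcal F\eta\,dt=\frac12\int\chi\eta\,dz,\qquad
\mathrm{Re}\int_0^\infty\overline{\mathcal F\chi}\,\mathcal F\eta\,\frac{dt}{t^2}=\frac12\int\chi\eta\,\frac{dz}z.$$

*Proof.* Introduce the cross-Wigner function

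$$W_{\chi\eta}(z,k)=\frac1{2\pi}\int\bar\chi(z-y/2)\,\eta(z+y/2)\,e^{-iky}\,dy.$$

It is a Schwartz function supported in $z>0$. Passing to midpoint and difference variables gives, for $t\ne0$,

$$\overline{\mathcal F\chi}\,\mathcal F\eta=\frac12\int_0^\infty W_{\chi\eta}\big(z,k_z(t)\big)\,dz,\qquad k_z(t)=\frac12\Big(t-\frac zt\Big).\tag{4}$$

We now use Boole's change of variables [12]. For $z>0$, the map $k_z$ sends each open half-line increasingly onto $\mathbb R$. Its two inverses $t_\pm=k\pm\sqrt{k^2+z}$ satisfy

$$t_++t_-=2k,\qquad -\frac1{t_+}-\frac1{t_-}=\frac{2k}z.$$

It therefore carries the measure $dt$ on $\mathbb R$ to $2\,dk$, and the measure $dt/t^2$ to $2\,dk/z$.

Since $\int W_{\chi\eta}\,dk=\chi\eta$, the two integrals over all real $t$ equal $\int\chi\eta\,dz$ and $\int\chi\eta\,dz/z$. For real $\chi$ we have $(\mathcal F\chi)(-t)=\overline{(\mathcal F\chi)(t)}$. Each half-line thus carries half of the real part. ∎

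Apply Lemma 1 to the real functions $\psi$, $z\psi$ and $\psi'$. With norms and scalar products taken in $L^2((0,\infty),dt)$,

$$\begin{gathered}\|f\|^2=\mathrm{Re}\langle f/t,w\rangle=\tfrac12,\qquad \|f/t\|^2=\tfrac12\langle z^{-1}\rangle,\\ \|w\|^2=\mathrm{Re}\langle u,w\rangle=\tfrac x2,\qquad\|u-w\|^2=2P.\end{gathered}\tag{5}$$

It follows that $\|u\|^2=2P+x/2$ and $\|u+w\|^2=2(P+x)$. Inserting these values in (3) gives two exact sum rules:

$$\int_0^\infty j\,dt=1,\qquad\int_0^\infty t^2j\,dt=2P+x.\tag{6}$$

Let $M_n=\int_0^\infty t^n|j|\,dt$ and $\delta=N-1\ge0$. The integral of the negative part of $j$ is $\delta/2$. Equations (3), (5) and (6), together with the Cauchy–Schwarz inequality, give

$$M_2\ge2P+x,\qquad M_1\le\|f\|\,\|u+w\|=\sqrt{P+x},\tag{7}$$

$$N\le\|f\|^2+\|f/t\|\,\|w\|=\frac{1+\sqrt\kappa}2,\qquad\kappa=x\langle z^{-1}\rangle.\tag{8}$$

In particular $M_2\ge P+M_1^2$. Since $N^2\Delta T_x^2=NM_2-M_1^2$, we obtain

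$$N^2(\Delta T_x^2-Q)\ \ge\ \delta\,(M_1^2-NQ)\qquad\text{for every }Q\le P.\tag{9}$$

Take $Q=P$ and recall that $M_1=N\,\mathbb E(T_x)$ with $N\ge1$. The right-hand side is nonnegative if $\delta=0$ or if $\mathbb E(T_x)^2\ge P$. This proves (c) in class A.

### Arbitrary backflow

Backflow does occur in class A. At a fixed time, the real and imaginary parts of $f$ and $w$ are independent linear functionals of a real $\psi$, so (3) can have either sign. To prove (a) in general we keep the slack in (7),

$$s=P+x-M_1^2\ge0,$$

and measure the departure from minimum uncertainty by $\varepsilon^2=4\sigma^2P-1$. From (7),

$$N^2\Delta T_x^2\ge N(2P+x)-(P+x-s)=(1+2\delta)P+\delta x+s.$$

Because $P=K(1+\varepsilon^2)$, this can be rewritten as

$$N^2(\Delta T_x^2-K)\ \ge\ K\big[(1+2\delta)\varepsilon^2-\delta^2\big]+\delta x+s.\tag{10}$$

Backflow enters with a negative sign only through $\delta^2$. The following properties of the initial density, proved in Sec. S2, control this term.

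**Lemma 2.** *In class A one has $\varepsilon>0$, and*

$$\kappa\le2+\frac{\varepsilon^2}4,\qquad\Big(\int|\psi|\,dz\Big)^2\le2\sqrt{2\pi}\,\sigma\,(1+c\varepsilon)^2,\qquad c=\frac{\sqrt{\ln2}}2.$$

By (5), $2|f|^2$ is a probability density on $t>0$. Let $v$ be its variance. Since $|f|\le(4\pi)^{-1/2}\int|\psi|\,dz$, Lemma 2 bounds this density by $\sqrt{2/\pi}\,\sigma(1+c\varepsilon)^2$. A density bounded by $D$ has variance at least $1/12D^2$, the value for a uniform distribution. Hence

$$v\ge\alpha K,\qquad\alpha=\frac{\pi}{6(1+c\varepsilon)^4}.\tag{11}$$

To relate $v$ to $s$, put $A=\int|f|\,|u+w|\,dt$, so that $A\ge M_1$. Then

$$2s\ \ge\ 2(P+x-A^2)=\big\|\,|u+w|-2A|f|\,\big\|^2.$$

The triangle inequality gives

$$\big\|\,|u+w|-2A|f|\,\big\|\ge\|(t-2A)f\|-\|w\|\ge\sqrt{v/2}-\sqrt{x/2}.$$

Thus $\sqrt v\le2\sqrt s+\sqrt x$. For $\delta>0$, Cauchy–Schwarz turns this into $v\le(4+1/\delta)(s+\delta x)$. Combining it with (10) and (11), we find for every $\delta\ge0$

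$$\frac{N^2(\Delta T_x^2-K)}K\ \ge\ (1+2\delta)\varepsilon^2+\frac{\alpha\delta}{1+4\delta}-\delta^2.\tag{12}$$

If $(1+2\delta)\varepsilon^2>\delta^2$, the right-hand side is positive.

Suppose instead that $(1+2\delta)\varepsilon^2\le\delta^2$. Equation (8) and Lemma 2 give

$$(1+2\delta)^2\le\kappa\le2+\delta^2/4,$$

which forces $\delta<0.21$. Then $\varepsilon^2\le\delta^2/(1+2\delta)$ gives $\varepsilon<0.177$ and $c\varepsilon<0.074$. Consequently

$$\alpha>0.39>0.21\times1.84>\delta(1+4\delta).$$

The last two terms of (12) therefore have a nonnegative sum, and the first term is positive. In both cases $\Delta T_x^2>K$, which proves (a) in class A.

### Gaussian states

For class G, let $\Phi$ be the standard normal distribution function, and put

$$t=\sqrt P\,\tau,\qquad\gamma=\frac xP,\qquad\beta=\frac\sigma{2P},\qquad d=\frac x\sigma=\frac\gamma{2\beta}.$$

The height at time $t$ is normal with mean $x-t^2$ and variance $\sigma^2+4Pt^2$. Hence $F=\Phi(\xi)$, where

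$$\xi(\tau)=\frac{\tau^2-\gamma}{2\sqrt{\tau^2+\beta^2}}.\tag{13}$$

This function increases from $-d$ to $\infty$. So $T_x=\sqrt P\,\tau(\xi)$, with $\xi$ a standard normal variable conditioned on $\xi>-d$. We show that $\mathrm{Var}\,\tau>1$ by pairing opposite values of $\xi$.

For $\xi>0$ let $\tau_+=\tau(\xi)$. Let $\tau_-=\tau(-\xi)$ if $\xi<d$, and $\tau_-=0$ otherwise. Squaring (13) gives a quadratic equation for $\tau^2$ whose roots have sum $2\gamma+4\xi^2$ and product $\gamma^2(1-\xi^2/d^2)$. For $\xi<d$ the roots are $\tau_\pm^2$, and for $\xi>d$ the second root is negative. Therefore

$$Z:=\tau_+^2+\tau_-^2\ge2\gamma+4\xi^2,\qquad\tau_+\tau_-\le\gamma\,\mathbf 1_{\xi<d}.$$

Denote averages over the half-normal law by $\mathbb E_+$. Let $\theta=2[1-\Phi(d)]$ be the probability of $\xi>d$ under that law, and let $S=\tau_++\tau_-$. Then $\mathbb E\tau=\mathbb E_+S/(2-\theta)$ and $\mathbb E\tau^2=\mathbb E_+Z/(2-\theta)$, so that

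$$\begin{aligned}(2-\theta)^2\,\mathrm{Var}\,\tau&=(1-\theta)\,\mathbb E_+Z-2\,\mathbb E_+(\tau_+\tau_-)+\mathrm{Var}_+S\\&\ge4(1-\theta)+\theta\,\mathrm{Var}(\tau\mid\xi>d).\end{aligned}$$

The terms in $\gamma$ have cancelled. We prove in Sec. S3 that

$$\mathrm{Var}(\tau\mid\xi>d)>\theta\qquad\text{for all }\beta,d>0.\tag{14}$$

The lower bound above then exceeds $(2-\theta)^2$. Hence $\Delta T_x^2>P\ge K$, which proves (a) and (c) in class G.

### Time and energy

Robertson's inequality for $H$ and $p$ gives $P\ge Q:=1/(4\Delta H^2)$. In class G, statement (b) now follows from (c).

In class A we use the Mandelstam–Tamm inequality [13],

$$|F'|\le2\Delta H\sqrt{F(1-F)}.$$

Since $F(0)=0$, it implies $1-F\ge\cos^2(t\Delta H)$ for $t\le\pi/2\Delta H$. Thus

$$M_1\ge\int_0^\infty tj\,dt=\int_0^\infty(1-F)\,dt\ge\frac\pi{4\Delta H},$$

that is, $M_1^2\ge\pi^2Q/4$. If $N\le\pi^2/4$, inequality (9) gives $\Delta T_x^2\ge Q$.

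If $N>\pi^2/4$, we bound the peak of the distribution, as in [8]. We have $\pi_x\le\Delta H/N$, so $\Delta T_x^2\ge N^2Q/3>Q$. This proves (b).

## Discussion

The proof shows where (1) comes from. Without backflow, (6) and (7) read, in physical units,

$$\mathbb E(T_x^2)=t_c^2+2\Big(\frac{\Delta p}{mg}\Big)^2,\qquad\mathbb E(T_x)^2\le t_c^2+\Big(\frac{\Delta p}{mg}\Big)^2.$$

These hold for any shape of the initial state in class A and at any height. Subtracting them shows that the arrival-time spread is at least $\Delta p/mg$. Relation (1) then follows from Heisenberg's inequality for the initial state. For excited and thermal states, (c) can be much stronger than (1).

The condition that the particle be at rest is needed. In Sec. S4 we construct focusing states above the detector, with zero mean momentum, for which $\Delta T_x\Delta X_{t_c}$ is arbitrarily small. Thus (1) is not valid for all states and all times.

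The theorem also applies to a horizontal detector in three dimensions. The vertical motion decouples, and the reduced state of a real density matrix is real.

## Conclusion

The relation $\Delta T_x\Delta X_t\ge\hbar/2mg$ holds, with an optimal constant, for all time-reversal-invariant states confined above the detector and for all Gaussian states at rest. For the same states, the time–energy constant of [8] rises from $\hbar/6\sqrt3$ to the optimal value $\hbar/2$.

Three questions are not settled here. The first is whether (1) holds at $t=0$ for every confined state with zero mean momentum. The second concerns non-Gaussian states whose tails extend below the detector. The third concerns the first-passage time of Bohmian trajectories, which has the law (2) when $j\ge0$ but differs from it under backflow.

## SUPPLEMENTARY MATERIAL

### S1. Extension to all states of class A

Finite kinetic energy and support in $z\ge0$ imply $\psi\in H_0^1(0,\infty)$. Hardy's inequality then gives $\|\psi/z\|\le2\|\psi'\|$.

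Smooth, compactly supported functions with finitely many components are dense for the norm $\|\psi'\|+\|(1+z)\psi\|$. By Lemma 1, (3) and Hardy's inequality, each of $f/t$, $f$, $u$, $w$ and $tw$ depends continuously on $\psi$ as an element of $L^2(dt)$. Hence $(1+t^2)j$ depends continuously on $\psi$ as an element of $L^1(dt)$.

By unitarity, $F(t)$ is also continuous in $\psi$. The identity $F(t)=\int_0^tj$ and Eqs. (3), (5) and (6) therefore pass to the limit. They hold throughout class A, with $j$ defined almost everywhere.

### S2. Two estimates on the initial density

We prove Lemma 2. Let $R=|\psi|$, extended by zero to $z<0$. Then $R\in H^1(\mathbb R)$ and $\|R'\|^2\le P$. Define

$$e=R'+\frac{z-x}{2\sigma^2}\,R.$$

Integration by parts gives

$$\|e\|^2=\|R'\|^2-K\le\frac{\varepsilon^2}{4\sigma^2},\qquad\int Re\,dz=\int(z-x)Re\,dz=0.$$

If $\varepsilon=0$, then $e=0$ and $R$ is a Gaussian, which contradicts its support. So $\varepsilon>0$.

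*Bound on $\kappa$.* Put

$$G=\frac1z-\langle z^{-1}\rangle+\frac{(\kappa-1)(z-x)}{\sigma^2},\qquad\zeta^2=\sigma^2\langle G^2\rangle.$$

These quantities are finite by Hardy's inequality. The covariance of $z$ and $1/z$ is $1-\kappa$, so

$$\zeta^2\le\sigma^2\langle z^{-2}\rangle-(\kappa-1)^2.$$

Using $\int RR'\,dz/z=\langle z^{-2}\rangle/2$ and the two orthogonality relations, we find

$$2\sigma^2\int GRe\,dz=\sigma^2\langle z^{-2}\rangle-(\kappa-1)\ \ge\ \zeta^2+(\kappa-1)(\kappa-2).$$

By Cauchy–Schwarz, the left-hand side is at most $\varepsilon\zeta$. Hence

$$(\kappa-1)(\kappa-2)\le\varepsilon\zeta-\zeta^2\le\varepsilon^2/4.$$

If $\kappa>2$, the left-hand side exceeds $\kappa-2$. In all cases $\kappa\le2+\varepsilon^2/4$.

*Bound on $\int R$.* Expand $R=\sum_nr_nh_n$ in the normalized Hermite functions centered at $x$, with ground-state variance $\sigma^2$. The annihilation operator maps $R$ to $\sigma e$. Therefore $|r_0|\le1$ and $\sum_nnr_n^2\le\varepsilon^2/4$. The expansion converges in the norm $\|(1+|z|)\,\cdot\,\|$, and hence in $L^1$.

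The odd Hermite functions integrate to zero. For the even ones,

$$\Big(\int h_{2k}\,dz\Big)^2=2\sqrt{2\pi}\,\sigma\,b_k,\qquad b_k=4^{-k}\binom{2k}k.$$

Moreover,

$$\sum_{k\ge1}\frac{b_k}k=\int_0^1\frac{(1-y)^{-1/2}-1}y\,dy=2\ln2.$$

Cauchy–Schwarz now gives

$$\frac{\int R\,dz}{(2\sqrt{2\pi}\,\sigma)^{1/2}}\le1+\Big(\sum_{k\ge1}2k\,r_{2k}^2\Big)^{1/2}\Big(\sum_{k\ge1}\frac{b_k}{2k}\Big)^{1/2}\le1+\frac\varepsilon2\sqrt{\ln2}.\qquad∎$$

### S3. Variance of the late Gaussian arrivals

We prove (14). Let $\xi\ge d$ and $b=\beta/\sqrt{\tau^2+\beta^2}\in(0,1)$. Equation (13) gives $\gamma/\tau^2=bd/(\xi+bd)$. Differentiating (13),

$$\frac{d\xi}{d\tau}=\frac{\sqrt{1-b^2}}2\Big[1+b^2+\frac{(1-b^2)\,bd}{\xi+bd}\Big].$$

Put $\omega=d/(\xi+d)\le1/2$. Since $\xi\ge d$, we have $d/(\xi+bd)\le2\omega/(1+b)$, and so

$$\frac{d\xi}{d\tau}\le\frac{\sqrt{1-b^2}}2\big[1+b^2+2b(1-b)\,\omega\big].$$

The right-hand side is affine in $\omega$. Its maximum over $b$ is $\sqrt{8/27}$ at $\omega=0$ and $3\sqrt3/8$ at $\omega=1/2$. Interpolating between the two,

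$$\frac{d\xi}{d\tau}\le0.545+0.211\,\omega.\tag{15}$$

Conditionally on $\xi>d$, the variable $\xi$ has mean and variance

$$\lambda=\frac{\Phi'(d)}{1-\Phi(d)},\qquad V=1-\lambda a,\qquad\text{where }a=\lambda-d.$$

The function $\omega$ decreases with $\xi$. Its average over the interval between $\lambda$ and any $\xi>d$ is therefore at most its average over $[d,\lambda]$, which is

$$\bar\omega=\frac da\ln\Big(1+\frac a{2d}\Big).$$

By (15) and Jensen's inequality,

$$\frac{\tau(\xi)-\tau(\lambda)}{\xi-\lambda}\ge B^{-1/2},\qquad B=(0.545+0.211\,\bar\omega)^2.$$

The conditional covariance of $\tau$ and $\xi$ is thus at least $VB^{-1/2}$. By Cauchy–Schwarz, $\mathrm{Var}(\tau\mid\xi>d)\ge V/B$. It remains to show that $V/\theta>B$, an inequality in the single variable $d$.

Both sides increase with $d$. To see this, differentiate with respect to $d$:

$$a'=-V,\qquad V'=\lambda(V-a^2),\qquad\theta'=-\lambda\theta.$$

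Since $a/d$ decreases, $\bar\omega$ increases from $0$ to $1/2$, and $B$ increases with it.

Next, $(V/\theta)'=\lambda q/\theta$ with $q=2V-a^2$. At any zero of $q$ with $d>0$, one finds $q'=-a^2d<0$. For large $d$, the variable $d\,(\xi-d)$ has density proportional to $e^{-y-y^2/2d^2}$ on $y>0$, so $V/a^2\to1$ and $q>0$. A largest zero of $q$ would contradict $q'<0$. Hence $q>0$ for all $d>0$, and $V/\theta$ increases.

Tabulated values of the normal distribution give the following bounds.

| $d$ | $a$ | $\theta$ | $V/\theta$ exceeds | $B$ is below |
|---|---|---|---|---|
| 0 | 0.7979 | 1 | 0.363 | 0.298 |
| 0.15 | 0.7458 | 0.8808 | 0.376 | 0.358 |
| 0.25 | 0.7136 | 0.8026 | 0.389 | 0.373 |
| 0.40 | 0.6688 | 0.6892 | 0.413 | 0.387 |
| 0.50 | 0.6411 | 0.6171 | 0.435 | 0.393 |
| $\infty$ | | | | 0.424 |

In each row, $V/\theta$ exceeds the value of $B$ in the next row. By monotonicity, $V/\theta>B$ for every $d>0$. ∎

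### S4. Optimality of the constants, and focusing states

Let $\psi\in C_c^\infty(0,\infty)$ be real or complex, with Wigner function $W$. Equations (3) and (4) give the phase-space form of the current,

$$j(t)=\int W\big(z,k_z(t)\big)\,\partial_tk_z(t)\,dz.$$

Hence $\int j\,dt=1$ and $N\ge1$. It follows that

$$\Delta T_x^2\le\iint|W|\,(t_+-\sqrt x)^2\,dz\,dk,\qquad t_+-\sqrt x=\frac{z-x+2k\sqrt x}{\sqrt x+|t_-|}.\tag{16}$$

*Optimality.* Take $\psi(z)=\phi(z-x)$, with $\phi$ real, even, smooth and compactly supported, and let $x\to\infty$. At fixed $y=z-x$ and $k$, the difference $t_+-\sqrt x$ tends to $k$. For $x\ge1$ it is bounded in modulus by $|y|+2|k|$. Dominated convergence gives

$$\limsup_{x\to\infty}\Delta T_x^2\le\iint|W_\phi|\,k^2\,dy\,dk.$$

Now let $\phi$ tend to a Gaussian of width $\sigma$ in the Schwartz topology. The right-hand side tends to $1/4\sigma^2$, while $\Delta X_0\to\sigma$ and $\Delta H^2\to\sigma^2+1/8\sigma^4$. So $\Delta T_x\Delta X_0$ comes arbitrarily close to $1/2$ within class A. Taking $\sigma$ large, the same is true of $\Delta T_x\Delta H$.

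*Focusing states.* Let $\phi\in C_c^\infty(0,\infty)$ be real and normalized, with mean position $1$, and set

$$\psi(z)=x^{-1/2}\,\phi(z/x)\,e^{-i(z-x)^2/4\sqrt x}.$$

This state has mean height $x$ and zero mean momentum. Its Wigner function is $W_\phi(z/x,xk')$, where $k'=k+(z-x)/2\sqrt x$.

Equation (16) gives $|t_+-\sqrt x|\le2|k'|$, so $\Delta T_x=O(1/x)$. The height at time $t_c=\sqrt x$ is $2k'\sqrt x$, so $\Delta X_{t_c}=O(x^{-1/2})$. The product $\Delta T_x\Delta X_{t_c}$ therefore tends to zero as $x\to\infty$. ∎
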